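# A one-inequality proof of the Frank–Simon–Weidl comparison theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank, Simon and Weidl compared the negative eigenvalues of perturbations of two Schrödinger operators with comparable ground states. We derive their theorem, with the same constant, from a monotonicity statement whose proof is one pointwise inequality and a rank count. No auxiliary lemma, case distinction or appeal to the min–max theorem is needed. The monotonicity statement allows perturbations of either sign and needs only a one-sided bound between the ground states. The same count proves their theorem for Jacobi matrices.

## 1. The theorem, earlier work, and what is new

Let $A$ be self-adjoint and bounded below, with quadratic form $A[\psi]$ and form domain $Q(A)$. As in [FSW, (1.5)], put

$$
E_j(A)=\min\Big(0,\ \inf\{\lambda:\ \operatorname{rank}\mathbf 1_{(-\infty,\lambda]}(A)\ge j\}\Big). \tag{1}
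$$

A *weight* is a positive measurable function $u$ on $\mathbb R^\nu$ such that $u$ and $1/u$ are locally bounded. Every positive continuous function is a weight. Let $H_u$ be the operator in $L^2(\mathbb R^\nu)$ with the closed form

$$
H_u[gu]=\int|\nabla g|^2u^2\,dx,\qquad g\in D_u=\{g\in H^1_{\rm loc}:\ ug,\ u\nabla g\in L^2\}. \tag{2}
$$

This is the setting of [FSW, Theorem 2.1]. Multiplying $u$ by a positive constant does not change $H_u$, and a constant weight gives $-\Delta$. If $(-\Delta+V_0)u=0$, then $H_u=-\Delta+V_0$. This last fact is Jacobi's classical ground state representation, and a proof is in the Appendix.

For real $W$, the operator $H_u+W$ is the usual form sum, assumed closed and bounded below on $Q(H_u)$. The Appendix also covers more singular $W$.

**Theorem FSW** ([FSW, Theorems 1.1 and 2.1]). *Let $u_0,u_1$ be weights with $0<\inf(u_0/u_1)\le\sup(u_0/u_1)<\infty$, and let*

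$$
\beta=\left(\frac{\sup(u_0/u_1)}{\inf(u_0/u_1)}\right)^2 .
$$

*Then for $V\le0$ and all $j$,*

$$
|E_j(H_{u_1}+\beta^{-1}V)|\le|E_j(H_{u_0}+V)|\le|E_j(H_{u_1}+\beta V)|. \tag{3}
$$

Theorem 1.1 of [FSW], which compares $-\Delta+V_0$ with $-\Delta$, is the case $u_1\equiv1$.

### Earlier work

The simplest earlier proof I know is the original one. The later accounts [R, S] quote the result from [FSW]. That proof has three stages.

1. It introduces the two extreme values $\beta_\pm$ of $(u_0/u_1)^2$, and estimates the kinetic energy, the potential energy and the norm separately.
2. It combines these estimates in a lemma that transfers a trial function from one operator to the other.
3. It sets aside the case $E_j=0$, chooses a trial space at energy $E_j$, and applies the min–max theorem.

The authors credit the variational argument to the Birman school, in particular to [BLS, Lemma 6.1], which I cite on their authority. Kirsch and Simon [KS] had used (2) to compare spectral gaps. Pinchover [P] used the substitution $gu_0\mapsto gu_1$, under a one-sided bound on the two solutions, to transfer criticality from one operator to another.

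### What is new

We prove the following stronger statement, which contains no constants.

**Theorem 1.** *Let $u_0,u_1$ be weights and $W_0,W_1$ real potentials. If*

$$
u_1\le u_0\qquad\text{and}\qquad W_1u_1^2\le W_0u_0^2,
$$

*then $E_j(H_{u_1}+W_1)\le E_j(H_{u_0}+W_0)$ for all $j$.*

Two changes shorten the argument. Once the spectral parameter is put inside the integrand, stages 1 and 2 become a single inequality that can be read off from the hypotheses. Since (1) is a statement about ranks, stage 3 becomes the observation that one linear map is injective.

The original proof is already short, and this is a simplification of it rather than an unrelated method. The substitution $gu_0\mapsto gu_1$ is the one used in [FSW] and [P]. The rank count is the classical one behind Sylvester's law of inertia and Glazman's lemma. The contribution is the formulation in Theorem 1, the shorter proof it permits, and the two-sided bounds for indefinite perturbations in Corollary 2 and (8). I have not seen these stated, though they are elementary enough that specialists may know them.

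## 2. The proof

**Proof of Theorem 1.** Fix $\tau>0$. Put $A_i=H_{u_i}+W_i$ and $P_i=\mathbf 1_{(-\infty,-\tau]}(A_i)$. For $g\in D_{u_0}\subset D_{u_1}$, the hypotheses give

$$
\begin{aligned}
(A_1+\tau)[gu_1]&=\int\big(|\nabla g|^2+\tau|g|^2+W_1|g|^2\big)u_1^2\,dx\\
&\le\int\big(|\nabla g|^2+\tau|g|^2+W_0|g|^2\big)u_0^2\,dx=(A_0+\tau)[gu_0].
\end{aligned} \tag{4}
$$

If $0\ne gu_0\in\operatorname{ran}P_0$, the right side is $\le0$. If also $P_1(gu_1)=0$, the left side would be $>0$ by the spectral theorem. So the linear map $gu_0\mapsto P_1(gu_1)$ is injective on $\operatorname{ran}P_0$. Thus $\operatorname{rank}P_0\le\operatorname{rank}P_1$ for every $\tau>0$, and (1) gives the claim. ∎

**Proof of Theorem FSW.** Scale $u_1$ so that $u_1^2\le u_0^2\le\beta u_1^2$. Since $V\le0$, Theorem 1 applies with $W_0=V$ and $W_1=\beta V$, and gives the right inequality in (3). Exchanging $u_0$ and $u_1$ and replacing $V$ by $\beta^{-1}V$ gives the left one. ∎

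This completes the proof of the main theorem.

**Remark.** The negative spectrum need not be discrete, and the ranks may be infinite. In that generality stage 3 of the original proof needs a further limiting argument, because a trial space at energy exactly $E_j$ may not exist. An example is $V_0=0$, $V\equiv-1$.

## 3. Two further uses of the argument

### Perturbations of either sign

The sign of $V$ was used only to replace the function $(u_0/u_1)^2$ by the constant $\beta$. Keeping the function gives a sharper result.

**Corollary 2.** *If $0<c_1\le u\le c_2$ and $V$ is real, then*

$$
\big|E_j\big(-\Delta+(u/c_2)^2V\big)\big|\le|E_j(H_u+V)|\le\big|E_j\big(-\Delta+(u/c_1)^2V\big)\big| .
$$

*The right inequality holds for any weight $u\ge c_1$, and the left one for any weight $u\le c_2$.*

**Proof.** Apply Theorem 1 with $(u_0,u_1)=(u,c_1)$ and with $(u_0,u_1)=(c_2,u)$. In both cases $W_0u_0^2=W_1u_1^2=Vu^2$. ∎

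For $V\le0$ these bounds contain those of [FSW, Theorem 1.1], since $(u/c_1)^2\le\beta$ and $(u/c_2)^2\ge\beta^{-1}$ with $\beta=(c_2/c_1)^2$.

### Jacobi matrices

Let $J_0,J_1$ be bounded Jacobi operators on $\ell^2(\mathbb Z^\nu)$. Thus $J_i$ is real and symmetric, and its only nonzero off-diagonal entries are $a^{(i)}_{\ell m}>0$ for $|\ell-m|=1$.

Suppose that $J_iu_i=0$ for positive sequences $u_i$, and that $h=u_0/u_1$ is bounded above and away from zero. Scale $u_1$ so that $\inf h=1$. The constants of [FSW, (4.5)], which do not depend on this scaling, are then

$$
\beta=\sup h^2,\qquad \eta=\inf_{|\ell-m|=1}\frac{a^{(0)}_{\ell m}h_\ell h_m}{a^{(1)}_{\ell m}} . \tag{5}
$$

Write $E_j^+(J)=-E_j(-J)$, and identify sequences with multiplication operators.

**Theorem 3.** *If $B,B'$ are bounded self-adjoint operators with $hBh\le B'$, then for all $j$,*

$$
E_j^+(J_0+B)\le E_j^+(\eta J_1+B'). \tag{6}
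$$

*If $B$ is a real symmetric nearest-neighbour matrix and $w_\ell=\sum_m|B_{\ell m}|$, one may take $B'=\beta w$.*

The second assertion is [FSW, Theorem 4.1].

**Proof.** We use the Schur test. Let $M$ be a bounded real symmetric nearest-neighbour matrix, and let $v$ be a positive sequence. Summing the inequality

$$
2|\psi_\ell\psi_m|\le\frac{v_m}{v_\ell}|\psi_\ell|^2+\frac{v_\ell}{v_m}|\psi_m|^2
$$

against $|M_{\ell m}|$ gives, for finitely supported $\psi$,

$$
\langle\psi,M\psi\rangle\ge\sum_\ell\Big(M_{\ell\ell}-\sum_{m\ne\ell}|M_{\ell m}|\frac{v_m}{v_\ell}\Big)|\psi_\ell|^2 . \tag{7}
$$

The matrix $M=\eta J_1-hJ_0h$ has nonpositive off-diagonal entries by (5), and $Mu_1=0$. So (7) with $v=u_1$ gives $M\ge0$. Since $h\ge1$, it follows that

$$
\tau-\eta J_1-B'\le h(\tau-J_0-B)h\qquad(\tau>0).
$$

Evaluated at $gu_1\in\ell^2$, this says $(A_1+\tau)[gu_1]\le(A_0+\tau)[gu_0]$ for $A_0=-J_0-B$ and $A_1=-\eta J_1-B'$. The rank count following (4) proves (6).

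For the second assertion, (7) with $M=w-B$ and $v=1$ gives $B\le w$, a bound used in [HS]. Hence $hBh\le h^2w\le\beta w$. ∎

The choice $B'=hBh$ discards no information about $B$, so the comparison can be reversed. Suppose that the supremum $\eta_+$ of the ratios in (5) is finite. Exchanging the indices $0$ and $1$ replaces $h$ by $\sqrt\beta/h$ and $\eta$ by $\beta/\eta_+$. Applying (6) to the perturbation $hBh/\eta_+$ of $J_1$ gives the left half of

$$
\beta^{-1}E_j^+(\eta_+J_1+hBh)\le E_j^+(J_0+B)\le E_j^+(\eta J_1+hBh). \tag{8}
$$

This includes off-diagonal perturbations, for which [FSW] gives only an upper bound.

## Appendix. Standard facts about the forms

Neither item is new, and neither is needed in the setting (2). Item (a) is stated without proof in [FSW], under a Kato-class hypothesis. It is included so that the passage to $-\Delta+V_0$ rests on nothing from that paper.

Let $\mathcal A$ be the algebra of bounded, compactly supported $H^1$ functions.

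**(a) The ground state representation.** *Let $V_0\in L^1_{\rm loc}$ be real, and let the weight $u$ solve $\Delta u=V_0u$ in distributions. Then (2) is the closure of the form $q[\psi]=\int(|\nabla\psi|^2+V_0|\psi|^2)\,dx$ on $C_c^\infty$.*

Let a subscript $\varepsilon$ denote mollification. For $0\le\chi\in C_c^\infty$, the quantity

$$
2\int\chi|\nabla u_\varepsilon|^2=\int u_\varepsilon^2\,\Delta\chi-2\int\chi\,u_\varepsilon\,(V_0u)_\varepsilon
$$

stays bounded as $\varepsilon\to0$. So $u$ and $1/u$ lie in $H^1_{\rm loc}\cap L^\infty_{\rm loc}$, and $u\mathcal A=\mathcal A$.

For $\varphi\in\mathcal A$, we have $\varphi_\varepsilon\to\varphi$ in $H^1$ and boundedly almost everywhere, with supports in a fixed compact set. Therefore $q[\varphi_\varepsilon-\varphi]\to0$, and

$$
\int(\nabla u\cdot\nabla\varphi+V_0u\varphi)\,dx=0 .
$$

Take $\varphi=|g|^2u$ with $g\in\mathcal A$. The product rule gives

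$$
|\nabla(gu)|^2=u^2|\nabla g|^2+\nabla u\cdot\nabla(|g|^2u),
$$

so $q[gu]=\int|\nabla g|^2u^2\,dx$. Thus $q$ agrees with (2) on $\mathcal A$, and $C_c^\infty$ is dense in $\mathcal A$ in the form norm. Cutting off and mollifying $g\in D_u$ shows that $\mathcal A=u\mathcal A$ is dense in $uD_u$ in the same norm. ∎

**(b) More singular perturbations.** Suppose only that $W_i\in L^1_{\rm loc}$, and that $A_i$ is defined by closing the form of $H_{u_i}+W_i$ from $u_i\mathcal A$, where it is assumed closable and bounded below. This allows, for example, critical Hardy potentials.

Then (4) holds for $g\in\mathcal A$. Given $\psi\in Q(A_0)$, choose $g_n\in\mathcal A$ with $g_nu_0\to\psi$ in the form norm. Since $u_1/u_0\le1$, we have $g_nu_1\to(u_1/u_0)\psi$ in $L^2$. A closed semibounded form, extended by $+\infty$ outside its domain, is lower semicontinuous. Hence $(u_1/u_0)\psi\in Q(A_1)$ and

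$$
(A_1+\tau)[(u_1/u_0)\psi]\le(A_0+\tau)[\psi].
$$

The rank count in Section 2 then applies unchanged.

## References

Numbering in [FSW] refers to the arXiv version.

[BLS] M. Sh. Birman, A. Laptev, T. A. Suslina, *The discrete spectrum of a two-dimensional second-order periodic elliptic operator perturbed by a decreasing potential. I. A semi-infinite gap*, St. Petersburg Math. J. **12** (2001), 535–567.

[FSW] R. L. Frank, B. Simon, T. Weidl, *Eigenvalue bounds for perturbations of Schrödinger operators and Jacobi matrices with regular ground states*, Comm. Math. Phys. **282** (2008), 199–208; arXiv:0707.0998.

[HS] D. Hundertmark, B. Simon, *Lieb–Thirring inequalities for Jacobi matrices*, J. Approx. Theory **118** (2002), 106–130.

[KS] W. Kirsch, B. Simon, *Comparison theorems for the gap of Schrödinger operators*, J. Funct. Anal. **75** (1987), 396–410.

[P] Y. Pinchover, *A Liouville-type theorem for Schrödinger operators*, Comm. Math. Phys. **272** (2007), 75–84; arXiv:math/0512431.

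[R] L. Read, *Lieb–Thirring type bounds for perturbed Schrödinger operators with single-well potentials*, arXiv:2205.06582.

[S] B. Simon, *Twelve tales in mathematical physics*, arXiv:2011.12335.
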